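\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[The]{Remark}
\newtheorem{Ass}{Assumption}
\newtheorem{Exp}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\hU}{\widehat U}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\dv}{\Delta v}

\begin{document}

\title{Jump diffusion limits of fully state dependent limit order books with rough volumes and general price jumps}
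\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the high-frequency limit theorem of Kreher and Milbradt for fully state dependent limit order books. Price jumps may have state dependent intensities, unbounded sizes and infinite activity. If the volatility is non-degenerate, the volume densities need only be square integrable and the coefficients need only be continuous in the prices. The proof rests on a uniqueness theorem for elliptic jump diffusions coupled to a Hilbert space valued differential equation, with no H\"ormander condition. Counterexamples show that the regularity we require of the volatility, and of the volume densities in the degenerate case, is optimal in the H\"older scale.
\end{abstract}

\noindent\textbf{Keywords:} limit order book, high-frequency limit, martingale problem, weak uniqueness.\\
\textbf{Mathematics subject classification:} 60F17, 60H10, 91B70.

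\section{Introduction}

A limit order book lists the unexecuted buy and sell orders of a market by price. Its event-by-event dynamics are too detailed for most purposes, so one looks for the macroscopic dynamics that emerge when ticks and orders become small and orders become frequent. For models that track the whole volume profile, laws of large numbers were proved in \cite{HP,HK1} and limits with diffusive prices in \cite{BHQ,HK2,HX}. Fluctuations around a fluid limit are studied in \cite{HKS}. Kreher and Milbradt \cite{KM} added macroscopic price jumps and proved convergence to jump diffusion prices coupled with fluid volumes. As far as we know, theirs is the most general limit theorem of this kind.

Their theorem has two restrictive hypotheses. First, the jumps must arise from a fixed finite measure with compact support, through a monotone transformation that is Lipschitz in the state. The state may thus resize or suppress a jump, but it cannot otherwise change the jump rate. Second, the initial volume densities and the order flow must be Lipschitz under translations in $L^2$, that is, they must lie in $H^1$. This excludes a block-shaped book, and any order flow whose density is discontinuous at the best quote.

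We ask when convergence of the conditional law of a single order event implies convergence of the book. Theorem \ref{main} gives this in two regimes.
\begin{itemize}
\item If the volatility is non-degenerate, arbitrary $L^2$ profiles are allowed. The volatility, the order flow and the infinite activity part of the jump kernel have to be Lipschitz in the volumes, but only continuous in the prices. The drift and the finite activity jumps need no regularity beyond continuity.
\item If the profiles are in $H^1$, the volatility may degenerate. The Lipschitz conditions of It\^o's theory then suffice, and the finite activity jumps again need only be continuous in the state. This regime contains the main theorem of \cite{KM}.
\end{itemize}
One might hope that Lipschitz coefficients suffice for all profiles, or that non-degeneracy and continuity suffice, as they do for finite dimensional diffusions. Theorem \ref{sharp} shows that both statements are false, even with H\"older exponents arbitrarily close to one.

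The main difficulty is uniqueness in the first regime. A price change translates the volume profile, and translation is merely continuous on $L^2$. In absolute price coordinates we therefore meet a jump diffusion $X$ whose coefficients depend on the solution of $\dot U=F(X,U)$ in a Hilbert space, with no control of the modulus of continuity in $X$. The theory of \cite{SV,St} does not apply, because $U$ carries no noise. The results of \cite{Br,Pr,Me} allow continuous diffusion matrices, but they are finite dimensional and need a H\"ormander condition. The parametrix method of \cite{FL} is applied there to H\"older coefficients, and the coupling method of \cite{KS} needs a H\"older exponent above $1/2$ in the price path.

We let $U$ move only at the rings of a Poisson clock of rate $1/h$, which changes it by $O(h^{1/2})$. A dyadic decomposition along the path shows that the second derivatives of the resulting Kolmogorov solution cost, on average, only a factor $\log(1/h)$. Hence its Lipschitz constant in $U$ is $O(h^{-1/4})$ on a fixed time interval, and the approximation error absorbs this loss.

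Absolute coordinates and the separation of state and time are taken from \cite{KM}. The $L^p$ perturbation method and the localization are those of \cite{SV}, and the final contraction argument is as in \cite{SV,BP}. Maximal functions are a known tool for jump operators, see e.g.\ \cite{XZ}. Trading a logarithm for a small power recalls the losing estimates of \cite{BC}.

\subsection{Outline of the paper}

Section 2 contains the model and the results, and Section 3 gives examples. Section 4 reduces the main theorem to three propositions. These and the counterexamples are proved in Section 5. Two auxiliary estimates are proved in the appendix.

\medskip\noindent\textbf{Notation.} We write $\delta X_k=X_k-X_{k-1}$ and use the Frobenius norm for matrices. Spaces $D$ of c\`adl\`ag paths carry the Skorokhod topology. Semimartingale characteristics refer to a fixed $\chi\in C_c^\infty(\R^2;\R^2)$ with $\chi(y)=y$ for $|y|\le1$. Results of \cite{KM} are numbered as in the arXiv version of 2020.

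\section{Setup and main result}

\subsection{The initial state}

Let $H=L^2(\R)\times L^2(\R)\times\R$ and $E=\R^2\times H$. In a state $s=(x,v)\in E$, the vector $x=(b,a)$ holds the best bid and ask prices. The vector $v=(v_b,v_a,\tau)$ holds the two volume densities, relative to the best quotes, and the calendar time. We call $v$ the volume variable. Price changes act on it through the strongly continuous group of isometries
\[\Theta_xv=\big(v_b(\cdot-b),\,v_a(\cdot+a),\,\tau\big).\]
The $n$-th model has a tick size $\dx$, an order size $\dv$ and a time scale $\dt$. All three tend to zero, and we suppress their dependence on $n$. The state after $k$ events is $S_k=S^{(n)}_k=(X_k,v_k)$, where $X_k=(B_k,A_k)$. It is adapted to a filtration $(\cF_k)$.

\begin{Ass}[Initial states]\label{A1}
The states $S^{(n)}_0$ are deterministic, have $\tau=0$, and converge in $E$ to $S_0=(X_0,v_0)$.
\end{Ass}

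\subsection{Event types and state dynamics}

The $k$-th event occurs at time $\tau_k=\tau_{k-1}+\varphi_k\dt$, where $\varphi_k>0$. It either moves one of the two prices by a multiple of $\dx$, or it is a placement or cancellation of signed size $\omega_k$ at a relative level $\pi_k$ on one side $I\in\{b,a\}$. In the second case $M_{I,k}$ is $\omega_k/\dx$ times the indicator of the grid cell containing $\pi_k$. In all other cases $M_{I,k}=0$. The dynamics of \cite{KM} can then be written as
\begin{equation}\label{rec}
v_k=\Theta_{\delta X_k}(v_{k-1}+\dt\,m_k),\qquad m_k=\Big(\frac{\dv}{\dt}M_{b,k},\,\frac{\dv}{\dt}M_{a,k},\,\varphi_k\Big).
\end{equation}
We use nothing but \eqref{rec}, so both prices may also move at once. The book in event time is $\eta^{(n)}(t)=S_{\lfloor t/\dt\rfloor}$. The book in calendar time is $S^{(n)}(t)=S_k$ for $\tau_k\le t<\tau_{k+1}$.

\subsection{The main result}

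\begin{Ass}[Order flow and durations]\label{A2}
There is a continuous map $g=(f_b,f_a,\varphi):E\to H$ with $\varphi>0$ and $\|g(x,v)-g(x,v')\|\le L\|v-v'\|$ such that, for all $T$,
\[\sum_{k\le T/\dt}\Big(\dt\,\E\big\|\E[m_k|\cF_{k-1}]-g(S_{k-1})\big\|+\dt^2\,\E\big\|m_k-\E[m_k|\cF_{k-1}]\big\|^2\Big)\to0.\]
\end{Ass}

\begin{Ass}[Price changes]\label{A3}
There are L\'evy triplets $(p,c,K)(s)$ on $\R^2$, Borel in $s$, with
\begin{equation}\label{bdd}
\sup_s\Big(|p(s)|+|c(s)|+\int(|y|^2\wedge1)K(s,dy)\Big)<\infty,\qquad\lim_{R\to\infty}\sup_sK(s,\{|y|>R\})=0,
\end{equation}
whose symbol
\[q(s,\xi)=i\xi\cdot p(s)-\tfrac12\xi\cdot c(s)\xi+\int\big(e^{i\xi\cdot y}-1-i\xi\cdot\chi(y)\big)K(s,dy)\]
is continuous in $s$ and satisfies, for all $\xi\in\R^2$ and all $T$,
\begin{equation}\label{symb}
\sum_{k\le T/\dt}\E\big|\E[e^{i\xi\cdot\delta X_k}|\cF_{k-1}]-1-\dt\,q(S_{k-1},\xi)\big|\to0.
\end{equation}
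\end{Ass}

A \emph{solution} is an adapted c\`adl\`ag process $\eta=(X,v)$ such that $X$ is a semimartingale with differential characteristics $(p,c,K)(\eta(t-))$ and
\begin{equation}\label{vol}
v(t)=\Theta_{X(t)-X(0)}v(0)+\int_0^t\Theta_{X(t)-X(r)}\,g(\eta(r))\,dr.
\end{equation}
Its last component is $\tau^\eta(t)=\int_0^t\varphi(\eta(r))dr$.

To state the two regimes we compare L\'evy measures by
\[d(K,K')=\sup\Big\{\Big|\int\gamma\,dK-\int\gamma\,dK'\Big|:\ \gamma\in C^1,\ \gamma(0)=0,\ |\gamma|\le1,\ |\nabla\gamma(y)|\le|y|\wedge1\Big\},\]
and we measure the regularity of a profile by
\[\|v\|_1=\|v\|+\sup_{x\ne0}\|\Theta_xv-v\|/|x|\in[0,\infty].\]

\begin{Ass}[Uniqueness regimes]\label{A4}
There is a Borel kernel $K^1$ with $\sup_sK^1(s,\R^2)<\infty$ for which one of the following conditions holds.
\begin{itemize}
\item[(N)] \emph{Non-degenerate volatility.} The matrix $c$ is positive definite, and $K=K^0+K^1$ for a L\'evy kernel $K^0$. Both $c$ and $K^0$ are continuous in $s$, the latter for the metric $d$. Every state has a neighbourhood on which, for some $C$,
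\[|c(x,v)-c(x,v')|+d\big(K^0(x,v),K^0(x,v')\big)\le C\|v-v'\|.\]
\item[(R)] \emph{Regular profiles.} The map $g$ is Lipschitz on $E$, $\|v_0\|_1<\infty$, and $\|g(x,v)\|_1\le L(1+\|v\|_1)$. There are a $\sigma$-finite measure $Q$ on a Euclidean space and Lipschitz maps $p^0,\Sigma,\theta$ from $E$ to $\R^2$, $\R^{2\times2}$, $L^2(Q;\R^2)$ such that
\[q(s,\xi)=i\xi\cdot p^0(s)-\tfrac12|\Sigma(s)^\top\xi|^2+\int\big(e^{i\xi\cdot\theta(s)}-1-i\xi\cdot\theta(s)\big)dQ+\int(e^{i\xi\cdot y}-1)K^1(s,dy).\]
\end{itemize}
\end{Ass}

If the jump rate is bounded, we may take $K^0=0$. Then (N) is a condition on $c$ alone.

\begin{The}[Main result]\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[i)] The sequence $(\eta^{(n)})$ is relatively compact in $D([0,\infty),E)$, and each limit point is a solution started at $S_0$.
\item[ii)] If Assumption \ref{A4} also holds, this solution $\eta$ is unique in law and $\eta^{(n)}\Rightarrow\eta$. Under (R), it is the unique strong solution of \eqref{vol} and \eqref{sde} below.
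\item[iii)] In the situation of ii), let $\zeta$ be the inverse of $\tau^\eta$, and let $T>0$ satisfy $\tau^\eta(\infty)>T$ a.s. Then $S^{(n)}\Rightarrow\eta\circ\zeta$ in $D([0,T],E)$.
\end{itemize}
\end{The}

The condition in iii) only ensures that $\eta\circ\zeta$ is defined on $[0,T]$. It holds whenever $\inf\varphi>0$. The next statement allows the volatility to vanish, for instance, at zero spread.

\begin{Cor}\label{local}
Parts ii) and iii) remain true if (N) is assumed only on an open set $O\subset E$, provided that some solution started at $S_0$ a.s.\ stays in $O$, together with its left limits.
\end{Cor}

\begin{The}[Sharpness]\label{sharp}
Let $\beta\in(0,1)$. For each of the following two descriptions there is a sequence of models that satisfies Assumptions \ref{A1}--\ref{A3} with $K=0$, but for which $(\eta^{(n)})$ does not converge in law.
\begin{itemize}
\item[i)] We have $p=0$, $c$ is continuous with eigenvalues in $[\frac12,\frac32]$, and $|c(x,v)-c(x,v')|\le C\|v-v'\|^\beta$.
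\item[ii)] Condition (R) holds, except that $\|v_0\|_1<\infty$ is replaced by $\|\Theta_xv_0-v_0\|\le C|x|^\beta$.
\end{itemize}
\end{The}

\begin{Rmk}[Scaling]
Suppose that $\dv/\dt$, $\E\omega_k^2$ and $\E\varphi_k^2$ are bounded. Then the variance term in Assumption \ref{A2} is $O(\dt/\dx)$.

In $L^2$ the condition $\dt/\dx\to0$ cannot be dropped. Take $\dv=\dt$, $1/\dx\in\mathbb N$, $\varphi_k=1$ and constant prices. Let all events be independent buy side events with fair signs $\omega_k=\pm1$ and $\pi_k$ uniform on $[0,1)$. The only solution has constant densities. The squared $L^2$ norm of the change of $v_b$ up to time one has mean asymptotic to $\dt/\dx$, and its second moment is at most three times its squared mean. By the Paley--Zygmund inequality, convergence forces $\dt/\dx\to0$.

On the other hand, our proofs use only that $\Theta$ is a strongly continuous group of isometries of a separable Hilbert space. Theorem \ref{main} therefore also holds with $H^{-\sigma}(\R)$ in place of $L^2(\R)$, the assumptions being read in that norm. For $\sigma>1/2$ we have $\|M_{I,k}\|\le C|\omega_k|$, and no relation between $\dt$ and $\dx$ is needed.
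\end{Rmk}

As in \cite{KM}, the price characteristics are bounded and no rate of convergence is given. We do not claim pathwise uniqueness under (N), nor that the condition on $K^0$ is optimal.

\section{Examples}

\begin{Exp}[The setting of \cite{KM}]
Let Assumptions 1--7 of \cite{KM} hold. We use their notation and extend their coefficients constantly in $\tau$ outside $[0,T]$. Their Assumptions 1--3 and 7 give our Assumptions \ref{A1} and \ref{A2}.

By Taylor's formula, price changes of size at most $\delta_n$ contribute $\dt\,(i\xi_Ip^{(n)}_I-\frac12\xi_I^2(r_I^{(n)})^2+O(\delta_n))$ to the conditional characteristic function. Larger changes contribute $\dt\int(e^{i\xi_Iy}-1)K_I^{(n)}(s,dy)$. By their Assumption 6 and Lemma A.1, this integral converges uniformly in $s$ to $\int(e^{i\xi_I\theta_I(s,y)}-1)Q_I(dy)$. So Assumption \ref{A3} holds.

Condition (R) holds with $p^0=(p_b,p_a)$, $\Sigma=\operatorname{diag}(r_b,r_a)$ and $\theta=0$. Here $K^1(s,\cdot)$ consists of the images of $Q_b,Q_a$ under $\theta_b(s,\cdot),\theta_a(s,\cdot)$, placed on the two axes. Thus Theorem \ref{main} contains \cite[Theorem 2.6]{KM}.
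\end{Exp}

\begin{Exp}[State dependent intensity and activity]
Let $q(s,\xi)=q_b(s,\xi_b)+q_a(s,\xi_a)$. Let $q_I$ have a bounded continuous drift, a variance $c_I>0$, and the L\'evy measure
\[\lambda_I(s)|y|^{-1-\alpha_I(s)}e^{-|y|}dy.\]
Suppose that $c_I,\lambda_I,\alpha_I$ are bounded, continuous and Lipschitz in $v$, and that $\alpha_I$ ranges over a compact subset of $(0,2)$. Since $d(K,K')\le\int(|y|^2\wedge1)\,d|K-K'|$, condition (N) holds, for every initial profile.

To realize these characteristics, take $\dt=\dx^{3/2}$ and select each price with probability $1/4$. Draw its increment from the law with characteristic function $\exp(4\dt\,q_I(S_{k-1},\cdot))$ and round it to a neighbouring grid point without bias. Each summand in \eqref{symb} is then $O(\dt^2+\dx^2)=o(\dt)$.
\end{Exp}

\begin{Exp}[Positive spread]
Let the jump rate be bounded, and suppose that jumps preserve $O=\{a>b\}$. Let the drifts $p_b,p_a$ and the volatilities $r_b,r_a$ between jumps be Lipschitz, with $c=\operatorname{diag}(r_b^2,r_a^2)$. Suppose that $r_I>0$ on $O$, while $r_I=0$ and $p_a\ge p_b$ on $\{a=b\}$. On $O$ we then have $r_I\le C(a-b)$ and $p_a-p_b\ge-C(a-b)$. It\^o's formula for $\log(A-B)$ between jumps shows that an initially positive spread never reaches zero. Hence Corollary \ref{local} applies.
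\end{Exp}

\section{Outline of the proof of the main result}

\subsubsection*{Step 1: Absolute volumes}

The map $\Psi(x,u)=(x,\Theta_xu)$ is a homeomorphism of $E$, and it is isometric in $u$. For $z=(x,u)$ put $F(z)=\Theta_{-x}g(\Psi(z))$, and write $q(z,\xi)$ for $q(\Psi(z),\xi)$, and likewise for $p,c,K$. Then $F$ is continuous and $L$-Lipschitz in $u$. Assumption \ref{A3} and condition (N) keep their form.

A process $\eta$ is a solution exactly when $Z=(X,U)=\Psi^{-1}(\eta)$ satisfies $\dot U=F(Z)$ and $X$ has differential characteristics $(p,c,K)(Z)$. We then say that $Z$ \emph{solves} $(q,F)$. By \cite[Theorem II.2.42]{JS} this is a martingale problem with bounded generator. Its test functions are $\psi(x,\|u\|^2,\langle u,e_1\rangle,\dots,\langle u,e_j\rangle)$, where $\psi\in C_c^\infty$ and $(e_i)$ is an orthonormal basis of $H$.

For $Z_k=\Psi^{-1}(S_k)$, the recursion \eqref{rec} becomes $\delta U_k=\dt\,\Theta_{-X_{k-1}}m_k$. Assumption \ref{A2} and Doob's inequality give, for all $T$,
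\begin{equation}\label{rem}
\max_{k\le T/\dt}\Big\|U_k-U_0-\dt\sum_{j\le k}F(Z_{j-1})\Big\|\to0\quad\text{in probability.}
\end{equation}

\subsubsection*{Step 2: Compactness and existence}

\begin{Prop}\label{comp}
Let $q$ be continuous in $z$ and satisfy \eqref{bdd}. Let $F$ be continuous, and Lipschitz in $u$. Consider adapted sequences $(Z_k)$ that satisfy \eqref{symb}, with $Z$ in place of $S$, and \eqref{rem}, and whose initial laws converge to $\nu$. Then the processes $Z^{(n)}(t)=Z_{\lfloor t/\dt\rfloor}$ are relatively compact, and each limit point solves $(q,F)$ with initial law $\nu$. Moreover, $(q,F)$ has a solution for every initial law.
\end{Prop}

Composition with $\Psi$ is continuous on the Skorokhod space, so this proves Theorem \ref{main} i).

\subsubsection*{Step 3: Uniqueness for regular profiles}

Assume (R). By the randomization lemma there are $\Lambda<\infty$ and a Borel map $\theta^1$ such that $K^1(s,\cdot)$ is, outside the origin, the image of Lebesgue measure on $[0,\Lambda]$ under $\theta^1(s,\cdot)$. Let $W$ be a planar Brownian motion. Let $\tilde\mu$ be a compensated Poisson measure with intensity $dt\otimes Q$, and let $\mu^1$ be a Poisson measure with Lebesgue intensity on $\R_+\times[0,\Lambda]$. We take these three independent and consider
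\begin{equation}\label{sde}
dX=p^0(\eta)dt+\Sigma(\eta)dW+\int\theta(\eta(t-),y)\tilde\mu(dt,dy)+\int\theta^1(\eta(t-),y)\mu^1(dt,dy).
\end{equation}

\begin{Prop}\label{reg}
Under (R), the solution started at $S_0$ is unique in law. It is the unique strong solution of \eqref{vol} and \eqref{sde}.
\end{Prop}

\subsubsection*{Step 4: Uniqueness for non-degenerate volatility}

The following proposition is the core of the paper.

\begin{Prop}\label{core}
For each positive definite matrix $c_0$ there is $\kappa>0$ with the following property. Let $(p,c,K^0+K^1)$ be Borel and satisfy \eqref{bdd}, where $K^1$ has bounded total mass. Let $F$ be bounded. Let $F,c,K^0$ be continuous on $E$, and Lipschitz in $u$ uniformly in $x$. Suppose that, for some $\rho\in(0,1]$,
\begin{equation}\label{small}
|c(z)-c_0|+\int_{|y|\le\rho}|y|^2(K^0+K^1)(z,dy)\le\kappa\qquad\text{for all }z.
\end{equation}
Then any two solutions with the same initial law have the same law.
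\end{Prop}

We combine it with the localization theorems \cite[Theorems 4.6.1 and 4.6.2]{EK}. The first says that a well-posed martingale problem remains well posed when it is stopped on leaving an open set. The second says that existence for all initial laws, together with uniqueness of the stopped problems for a countable open cover, implies uniqueness.

Assume (N), fix $z_0$, and take $c_0=c(z_0)$. Choose $\rho$ so small that $\int_{|y|\le2\rho}|y|^2K^0(z_0,dy)$ and $\rho^2\sup_zK^1(z,\R^2)$ are below $\kappa/4$. Test $K^0$ against $|y|^2$ times a smooth cutoff that equals one for $|y|\le\rho$ and zero for $|y|\ge2\rho$. By continuity, \eqref{small} and the Lipschitz bounds then hold on a product of two small closed balls around $x_0$ and $u_0$.

Let $\Pi$ be the product of the nearest point projections onto these balls. Both projections are $1$-Lipschitz. By Propositions \ref{comp} and \ref{core}, the problem $(q\circ\Pi,F\circ\Pi)$ is well posed, and it agrees with $(q,F)$ near $z_0$. Since $E$ is separable, the localization theorems show that $(q,F)$ is well posed. Together with Steps 2 and 3, this proves Theorem \ref{main} ii).

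\subsubsection*{Step 5: End of the proof}

By Skorokhod's representation we may assume that $\eta^{(n)}\circ\lambda_n\to\eta$ and $\lambda_n\to\mathrm{id}$ locally uniformly a.s., for suitable increasing homeomorphisms $\lambda_n$. Let $\bar\tau_n$ be the linear interpolation of $k\dt\mapsto\tau_k$. It is strictly increasing, it converges locally uniformly to $\tau^\eta$, and $S^{(n)}\circ\bar\tau_n=\eta^{(n)}$.

On an interval $[0,T']$ with $T<T'<\tau^\eta(\infty)$, the maps $\bar\tau_n\circ\lambda_n\circ\zeta$ therefore converge uniformly to the identity, and $S^{(n)}\circ\bar\tau_n\circ\lambda_n\circ\zeta\to\eta\circ\zeta$ uniformly. The time $\zeta(T)$ is predictable and $X$ is quasi-left-continuous, so $\eta\circ\zeta$ is a.s.\ continuous at $T$. This proves Theorem \ref{main} iii).

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{comp}]
By \eqref{bdd}, the function $\bar q(\xi)=\sup_z|q(z,\xi)|$ is locally bounded and tends to zero as $\xi\to0$. By \eqref{symb}, the process
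\begin{equation}\label{expm}
e^{i\xi\cdot X^{(n)}(t)}-\int_0^te^{i\xi\cdot X^{(n)}(r)}q(Z^{(n)}(r),\xi)\,dr
\end{equation}
is a martingale up to an error whose supremum over $[0,T]$ tends to zero in $L^1$. Hence, uniformly over stopping times $\sigma\le\sigma'\le(\sigma+\delta)\wedge T$,
\[\E\big[1-\cos\xi\cdot(X^{(n)}(\sigma')-X^{(n)}(\sigma))\big]\le\delta\bar q(\xi)+o(1).\]
Average over $|\xi|\le1/R$. Since the left side is at most $2$, bounded convergence gives
\[\limsup_n\,\sup_{\sigma,\sigma'}\Pro\big[|X^{(n)}(\sigma')-X^{(n)}(\sigma)|>R\big]\le C\delta\sup_{|\xi|\le1/R}\bar q(\xi).\]
Letting $\delta\to0$ gives Aldous' condition. Taking $\sigma=0$, $\delta=T$ and a first passage time $\sigma'$, and letting $R\to\infty$, gives compact containment. So $(X^{(n)})$ is tight.

For $u_0\in H$ and a c\`adl\`ag path $x$, let $U=\Gamma(u_0,x)$ solve $\dot U=F(x,U)$ with $U(0)=u_0$. By Gronwall's lemma,
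\[\sup_{t\le T}\|\Gamma(u_0',x')(t)-U(t)\|\le e^{LT}\Big(\|u_0'-u_0\|+\int_0^T\|F(x'(r),U(r))-F(x(r),U(r))\|\,dr\Big).\]
Skorokhod convergence implies bounded a.e.\ convergence, so $\Gamma$ is a continuous map into $C([0,\infty),H)$. Thus $\Gamma(U_0,X^{(n)})$ is tight in that space. By \eqref{rem} and Gronwall's lemma, its distance from $U^{(n)}$ tends to zero locally uniformly in probability.

It follows that $(Z^{(n)})$ is relatively compact, and that each limit point satisfies $U=\Gamma(U(0),X)$. The functional \eqref{expm} is bounded, and it is continuous at paths that do not jump at $t$. So it is a martingale under each limit point. By \cite[Theorem II.2.42]{JS}, this identifies the characteristics of $X$.

For existence, apply what we have proved to the Markov chain in which $\delta U_k=\dt\,F(Z_{k-1})$ and $\delta X_k$ has conditional characteristic function $\exp(\dt\,q(Z_{k-1},\cdot))$.
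\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Since $U=\Gamma(u_0,X)$, the system is a path dependent equation for $X$. We use two facts from \cite[Chapter XIV]{J}. A semimartingale with the given characteristics solves \eqref{sde} on an extension of the probability space. Moreover, weak existence and pathwise uniqueness imply strong existence and uniqueness in law. So it suffices to prove pathwise uniqueness.

The functional $\|\cdot\|_1$ is convex, lower semicontinuous and invariant under $\Theta$. The Picard iterates for $\Gamma$ satisfy $1+\|U(t)\|_1\le(1+\|v_0\|_1)e^{Lt}$, and hence so does their limit. On each set $\{\|u\|_1\le R\}$ the map $\Psi$ is Lipschitz. So is $F$, because
\[\|F(z)-F(z')\|\le|x-x'|\,\|g(\Psi(z))\|_1+\|g(\Psi(z))-g(\Psi(z'))\|.\]
On bounded time intervals, therefore, $F$, $p^0\circ\Psi$, $\Sigma\circ\Psi$ and $\theta\circ\Psi$ are Lipschitz along solutions. By Doob's inequality and Gronwall's lemma, two solutions with the same noise agree before the first atom of $\mu^1$. At that atom they have the same left limit, so they make the same jump. The atoms do not accumulate, and we conclude by induction.
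\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Let $O_k=\{z:\operatorname{dist}(z,E\setminus\Psi^{-1}(O))>1/k\}$. Choose Lipschitz functions $\varkappa_k:E\to[0,1]$ that equal one on $O_k$ and vanish outside $O_{2k}$. The symbol $\varkappa_kq-\frac12(1-\varkappa_k)|\xi|^2$ satisfies (N) everywhere. By Step 4, the problem $(q,F)$ stopped on leaving $O_k$ has a unique solution. On a bounded time interval, the closure of the range of the given solution is a compact subset of $\Psi^{-1}(O)$. Its exit times from $O_k$ therefore tend to infinity, and every solution started at $S_0$ has the same law. Steps 2 and 5 now apply unchanged.
\end{proof}

\subsection{Proof of Proposition \ref{core}}

\paragraph{Step 1: Norms and preliminary estimates.}
For a time interval $I$ and a function $w$ on $I\times\R^2$, put
\[\|w\|_I=\sup_x\Big(\frac1{\pi|I|^2}\int_I\int_{B(x,\sqrt{|I|})}|w|^6\Big)^{1/6}.\]
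Then $\|w\|_I\le\|w\|_\infty$, and $\|w\|_I\le(|I'|/|I|)^{1/3}\|w\|_{I'}$ for $I\subset I'$.

Let $(P_t)$ be the semigroup of $\cA_*=\frac12c_0:D^2$, and put $G_Iw(t)=\int_t^{\sup I}P_{r-t}w(r)\,dr$. Thus $(\partial_t+\cA_*)G_Iw=-w$. Let $\cW_I=\{G_Iw:\|w\|_I<\infty\}$. We use the sublinear operators
\[\cM\psi(t,x)=|D^2\psi(t,x)|+\sup_{y\ne0}\frac{|\nabla\psi(t,x+y)-\nabla\psi(t,x)|}{|y|},\qquad\cN\psi(t,x)=\cM\psi(t,x)+\|\psi(t)\|_{C^1}.\]
Lemma \ref{heat} provides $C_0=C_0(c_0)$ such that, for $|I|\le1$ and $\psi=G_Iw$,
\begin{equation}\label{cz}
|I|^{-1}\|\psi\|_\infty+|I|^{-1/2}\|\nabla\psi\|_\infty+\|\cM\psi\|_I\le C_0\|w\|_I.
\end{equation}
Let $\kappa$ be the minimum of $1/(4C_0)$ and half the least eigenvalue of $c_0$.

Until Step 6 we assume that $p=p^*:=\int\chi\,dK^1$. Let $\cA^u$ be the L\'evy type operator in $x$ with triplet $(0,c,K^0)(x,u)$. The generator of the price is then $\cA^u+\mathcal B$, where
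\[\mathcal B\psi(x)=\int(\psi(x+y)-\psi(x))K^1(z,dy).\]
Call a triplet \emph{admissible} if it equals $(0,c,K^0)(z)$ or $(p^*,c,K^0+K^1)(z)$ for some $z$. Call a semimartingale admissible if its differential characteristics are always admissible, and write $\cA_t$ for the corresponding random operator.

Split the jump integral at $|y|=\rho$ and use \eqref{small}. For the operator $\cA$ of any admissible triplet this gives
\begin{equation}\label{pert}
|(\cA-\cA_*)\psi|\le\kappa\cM\psi+C_1\|\psi(t)\|_{C^1}.
\end{equation}
Fix $T_0\le1$ with $C_0C_1\sqrt{T_0}\le1/4$. By \eqref{cz}, for $|I|\le T_0$ and $\psi=G_Iw$,
\begin{equation}\label{half}
\text{the right side of \eqref{pert} has $\|\cdot\|_I$-norm at most }\tfrac12\|w\|_I.
\end{equation}
Lemma \ref{kry} deduces from this that every semimartingale $X$ that is admissible in a filtration $(\cG_t)$ satisfies
\begin{equation}\label{K}
\E\Big[\int_I|w|(r,X_r)\,dr\,\Big|\,\cG_{\inf I}\Big]\le2C_0|I|\,\|w\|_I,\qquad|I|\le T_0,
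\end{equation}
and that Dynkin's formula holds for all $\psi\in\cW_I$.

Next, the function $y\mapsto\psi(x+y)-\psi(x)-\chi(y)\cdot\nabla\psi(x)$ equals $C\cN\psi(x)$ times a test function for $d$. Therefore
\begin{equation}\label{lipA}
|(\cA^u-\cA^{u'})\psi|\le C\|u-u'\|\,\cN\psi.
\end{equation}
Finally, let $|I|\le T_0$ and $\|w\|_I<\infty$. By \eqref{half} and a Neumann series, the equation $(\partial_t+\cA^u)\psi=-w$ has exactly one solution $\psi=R_uw\in\cW_I$, and
\begin{equation}\label{maxreg}
\|R_uw\|_\infty+\|\cN R_uw\|_I\le C\|w\|_I.
\end{equation}

\paragraph{Step 2: An approximate Kolmogorov equation.}
Fix $T\le T_0/2$ and $0<h<T\wedge e^{-1}$. Let $\Phi(t,x,u)$ be Borel, bounded by one, $1$-Lipschitz in $u$, and zero for $t\ge T$. \emph{Constants $C$ will not depend on $T$, $h$ or $\Phi$.} Write $V_u=V(\cdot,\cdot,u)$ and
\[JV(t,x,u)=h^{-1}\big(V(t,x,u+hF(x,u))-V(t,x,u)\big).\]
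We claim that there is a bounded function $V$, Lipschitz in $u$, with $V_u\in\cW_{[0,T]}$ and
\begin{equation}\label{kol}
(\partial_t+\cA^u)V_u=-(\Phi+JV)_u.
\end{equation}
Let $|V|_t$ be the sum of the supremum norm and the Lipschitz constant in $u$ of $V$ on $[t,T]\times E$. Put $(RV)_u=R_uV_u$. The restriction of $R_uw$ to $[t,T]$ depends only on that of $w$, and
\[R_u-R_{u'}=R_u(\cA^u-\cA^{u'})R_{u'}.\]
With \eqref{lipA} and \eqref{maxreg} this gives $|R\Phi|_0<\infty$ and $|RJV|_t^6\le C_{T,h}\int_t^T|V|_r^6\,dr$. Hence $V=\sum_{k\ge0}(RJ)^kR\Phi$ converges and solves \eqref{kol}.

Extend $V$ by zero for $t>T$. Defining $D^2V$ as a pointwise limit of mollifications makes it jointly Borel. Put
\[\ell(t)=1+\sup_{r\ge t,\;x,\;u\ne u'}\frac{|V(r,x,u)-V(r,x,u')|}{\|u-u'\|}<\infty.\]
After time $t$ we have $|\Phi+JV|\le C\ell(t)$. Let $I=[t,t+\delta]$ with $\delta\le T_0$. Applying \eqref{maxreg} on $[t,t+T_0]$ gives
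\begin{equation}\label{one}
\|\cN V_u\|_I\le C\ell(t)\,\delta^{-1/3}.
\end{equation}
For $\delta\le T_0/2$ we also have
\begin{equation}\label{two}
\|\cN(V_u-V_{u'})\|_I\le C\ell(t)\big(1+\|u-u'\|/\delta\big).
\end{equation}
To see this, let $\vartheta$ be the piecewise linear function of time that equals one on $I$ and vanishes at $t+2\delta$. Then $\psi=\vartheta(V_u-V_{u'})$ lies in $\cW_{[t,t+2\delta]}$, and
\[(\partial_t+\cA^u)\psi=\vartheta'(V_u-V_{u'})-\vartheta\big((\Phi+JV)_u-(\Phi+JV)_{u'}\big)-\vartheta(\cA^u-\cA^{u'})V_{u'}.\]
The three terms have norms at most $\ell(t)\|u-u'\|/\delta$, $C\ell(t)$ and $C\ell(t)\|u-u'\|\delta^{-1/3}$. For the last one we used \eqref{lipA} and \eqref{one}. Now \eqref{two} follows from \eqref{maxreg}.

\paragraph{Step 3: Second derivatives along a path.}
Let $N$ be a Poisson process of rate $1/h$ in a filtration $(\cF_r)$. We call its jump times rings, and write $N(I)$ for the number of rings in $I$. Let $X$ be adapted to $(\cF_r)$ and admissible in $\cG_r=\cF_r\vee\sigma(N)$. The rings are $\cG_0$-measurable, so $X$ a.s.\ does not jump at them. Let $\hU$ start at time $t$ from an $\cF_t$-measurable value. Let it be constant between rings and jump by $hF(X_{r-},\hU_{r-})$ at each ring $r$.

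We claim that, for $I=[t,t+\delta]$ with $h\le\delta\le T_0/2$,
\begin{equation}\label{log}
\E\Big[\int_I\cN V_{\hU_r}(r,X_r)\,dr\,\Big|\,\cG_t\Big]\le C\ell(t)\Big(\delta^{2/3}+\big(\delta+hN(I)\big)\log\frac1h\Big).
\end{equation}
Subdivide $I$ dyadically, down to the first generation $j_*$ whose intervals have length at most $h$. Then $j_*\le C\log(1/h)$. For $r\in I$, let $r_j$ be the left endpoint of the interval of generation $j$ that contains $r$. We have
\[V_{\hU_r}=V_{\hU_t}+\sum_{j=1}^{j_*}\big(V_{\hU_{r_j}}-V_{\hU_{r_{j-1}}}\big)+\sum_{\text{rings }\varsigma\in(r_{j_*},r]}\big(V_{\hU_\varsigma}-V_{\hU_{\varsigma-}}\big).\]
Apply $\cN$ and estimate the terms separately.
\begin{itemize}
\item By \eqref{K} and \eqref{one}, the first term contributes at most $C\ell(t)\delta^{2/3}$.
\item On an interval $I'$ of generation $j$, both $\hU_{r_j}$ and $\hU_{r_{j-1}}$ are known at the left endpoint. By \eqref{K} and \eqref{two}, this interval contributes at most $C\ell(t)\big(|I'|+hN((r_{j-1},r_j])\big)$. Within one generation the intervals $(r_{j-1},r_j]$ are disjoint. So each generation contributes at most $C\ell(t)(\delta+hN(I))$.
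\item A ring $\varsigma$ matters only for $r\in[\varsigma,\varsigma+h]$. By \eqref{K} and \eqref{two} on that interval, it contributes at most $C\ell(t)h$.
\end{itemize}
Adding these bounds proves \eqref{log}.

Now apply Dynkin's formula between rings, in the filtration $(\cG_r)$. The jumps of $V(r,X_r,\hU_r)$ at rings add up to $h\int JV(r,X_{r-},\hU_{r-})\,dN_r$, and $N$ has $(\cF_r)$-intensity $1/h$. For bounded $(\cF_r)$-stopping times $\sigma\ge t$, equation \eqref{kol} therefore yields
\begin{equation}\label{dyn}
\E V(t,X_t,\hU_t)=\E V(\sigma,X_\sigma,\hU_\sigma)+\E\int_t^\sigma\Big(\Phi_{\hU_r}-(\cA_r-\cA^{\hU_r})V_{\hU_r}\Big)(r,X_r)\,dr.
\end{equation}
All terms are integrable by \eqref{log}.

\paragraph{Step 4: The Lipschitz constant.}
We show that there is $T_1>0$ such that, for $T\le T_1$ and all small $h$,
\begin{equation}\label{lose}
\|V\|_\infty\le T\|\Phi\|_\infty,\qquad\ell(0)\le4h^{-1/4}.
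\end{equation}
By Proposition \ref{comp}, the problem with triplet $(0,c,K^0)$ and $F=0$ has a solution for every initial law. Start from $(x,u)$ at time $t$. Run such a solution until an independent Poisson clock rings, make the jump of $\hU$, and continue in the same way. This interlacing construction (cf.\ \cite[Proposition 4.10.2]{EK}) gives $(X,\hU)$ as in Step 3, with $\cA_r=\cA^{\hU_r}$ at $X_r$. Taking $\sigma=T$ in \eqref{dyn} proves the first bound in \eqref{lose}.

Let $\hU'$ be built from the same $X$ and $N$, but started at $u'$. On $I=[t,t+\delta]$ we have
\[\|\hU-\hU'\|\le(1+hL)^{N(I)}\|u-u'\|,\]
and the right side is $\cG_0$-measurable. Subtract the identities \eqref{dyn} for $\hU$ and $\hU'$ with $\sigma=t+\delta$, and use \eqref{lipA} and \eqref{log}. Since
\[\E(1+hL)^{N(I)}=e^{L\delta},\qquad\E\big[hN(I)(1+hL)^{N(I)}\big]=\delta(1+hL)e^{L\delta},\]
we obtain
\[\frac{|V(t,x,u)-V(t,x,u')|}{\|u-u'\|}\le e^{L\delta}\big(\ell(t+\delta)-1+\delta\big)+C_2\,\ell(t)\Big(\delta^{2/3}+\delta\log\frac1h\Big).\]
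The constant $C_2$ does not depend on $T$, $h$ or $\Phi$, and the right side is non-increasing in $t$.

Choose $\delta=1/(4C_2\log(1/h))$. For small $h$ we have $h\le\delta\le T_0/2$, and the last display gives $\ell(t)\le2\ell(t+\delta)+\frac12\ell(t)$. As $\ell$ is finite, $\ell(t)\le4\ell(t+\delta)$. Since $\ell=1$ on $[T,\infty)$,
\[\ell(0)\le4^{1+T/\delta}=4h^{-4C_2T\log4}.\]
This proves \eqref{lose} with $T_1=\min\{T_0/2,\,1/(16C_2\log4)\}$.

\paragraph{Step 5: Comparison with an arbitrary solution.}
Let $\Lambda=\sup_zK^1(z,\R^2)$, and fix $T\le T_1$ with $2\Lambda T<1$. Let $Z=(X,U)$ be any solution. Adjoin an independent Poisson process $N$ and build $\hU$ as in Step 3, with $\hU_0=U_0$. Then
\[\hU_t-U_t=\int_0^tF(X_{r-},\hU_{r-})(h\,dN_r-dr)+\int_0^t\big(F(X_r,\hU_r)-F(X_r,U_r)\big)dr.\]
Doob's inequality and Gronwall's lemma give $\E\sup_{t\le T}\|\hU_t-U_t\|^2\le Ch$. So the stopping time $\sigma=T\wedge\inf\{t:\|\hU_t-U_t\|>h^{1/3}\}$ satisfies $\Pro[\sigma<T]\le Ch^{1/3}$.

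Apply \eqref{dyn} with $t=0$, where now
\[\cA_r-\cA^{\hU_r}=(\cA^{U_r}-\cA^{\hU_r})+\mathcal B\]
and $\mathcal B$ uses the kernel $K^1(Z_r,\cdot)$. By \eqref{lipA}, \eqref{log} and \eqref{lose}, the term containing $\cA^{U_r}-\cA^{\hU_r}$ is $O(h^{1/3}h^{-1/4}\log(1/h))$. Replacing $\hU_r$ by $U_r$ in the terms containing $\Phi$ and $\mathcal B$ costs $O(h^{1/3}h^{-1/4})$. Replacing $\sigma$ by $T$ in them, and dropping $\E V(\sigma,X_\sigma,\hU_\sigma)$, costs $O(h^{1/3})$. Thus, as $h\to0$,
\begin{equation}\label{rep}
\E\int_0^T\Phi(r,Z_r)\,dr=\E V(0,Z_0)+\E\int_0^T\mathcal BV(r,Z_r)\,dr+o(1).
\end{equation}
Here $V$ depends on $h$ but not on the solution, and $|\mathcal BV|\le2\Lambda T\|\Phi\|_\infty$.

Take two solutions with the same initial law, and let $\mathfrak m$ be the difference of their expected occupation measures on $[0,T)\times E$. By \eqref{rep},
\[\Big|\int\Phi\,d\mathfrak m\Big|\le2\Lambda T\,\|\Phi\|_\infty\|\mathfrak m\|_{TV}.\]
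By homogeneity this holds for all bounded Lipschitz $\Phi$ on $[0,T)\times E$. These functions determine the total variation norm, so $\mathfrak m=0$.

By right continuity, the one-dimensional marginals agree for $t<T$. Since $T$ does not depend on the initial law, restarting at multiples of $T/2$ extends this to all $t$. Uniqueness of the marginals for every initial law implies uniqueness in law \cite[Corollary 4.4.3]{EK}.

\paragraph{Step 6: General drift.}
Let $\Pro$ be the law of a solution with a bounded Borel drift $p$, and let $X^c$ be the continuous martingale part of $X$. By the choice of $\kappa$, the function $\gamma=c^{-1}(p-p^*)$ is bounded. The stochastic exponential of $-\int\gamma(Z)\cdot dX^c$ thus defines a locally equivalent law $\Pro^*$ on the path space. By Girsanov's theorem, $\Pro^*$ solves the problem with drift $p^*$, so it is unique by Step 5. The density of $\Pro$ with respect to $\Pro^*$ is the stochastic exponential of $\int\gamma(Z)\cdot dX^{c,*}$, where $X^{c,*}$ is the continuous martingale part under $\Pro^*$. Hence $\Pro^*$ determines $\Pro$. \qed

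\subsection{Proof of Theorem \ref{sharp}}

Both examples have $\dx=1/n$, $\dv=\dt$, $\varphi_k=1$ and $B_0=0<A_0$. In each we construct symbols $q_j^\pm$ that converge to $q$ uniformly in $s$ as $j\to\infty$. We also find a continuous function $w$ on $E$ and numbers $w_-<w_+$ such that
\begin{equation}\label{sep}
\Pro[w(\eta(1))\ge w_+]\ge0.9\ \text{ for }q_j^+,\qquad\Pro[w(\eta(1))\le w_-]\ge0.9\ \text{ for }q_j^-,
\end{equation}
for every $j$ and every solution started at $S_0$. Each $q_j^\pm$ will be realized by microscopic models whose errors in Assumptions \ref{A2} and \ref{A3} vanish uniformly in $j$.

This suffices. All solutions are continuous, since $K=0$. By Theorem \ref{main} i), for fixed $j$ and large $n$ the microscopic models satisfy \eqref{sep} with $0.8$ in place of $0.9$, and with slightly closer levels $w_-'<w_+'$. Let $j=j(n)\to\infty$ slowly enough, and use the sign $(-1)^n$. The resulting sequence satisfies Assumptions \ref{A1}--\ref{A3} with the symbol $q$, but it cannot converge.

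\paragraph{Part i).} The idea is that fast oscillations of the volatility bias the occupation measure of the price. The volume then follows an averaged differential equation of Peano type.

Let $I_k=[2^{-k-1},2^{-k}]$ for $k\ge0$. For frequencies $n_k\ge1$, to be chosen below, define
\[G(b,t)=\vartheta(t)\sin(n_kb),\qquad\vartheta(t)=\operatorname{dist}(t,\partial I_k),\qquad t\in I_k,\]
and put $G=0$ for $t\notin(0,1]$. Then $G$ is continuous and $1$-Lipschitz in $t$. Moreover $|G|\le1/4$ and $\int_{I_k}\vartheta^2=8^{-k}/96$. Put
\[\mu=\frac3{1-\beta},\qquad\epsilon^{1-\beta}=10^{-3}\,2^{-\mu-2},\qquad e(t)=\epsilon(|t|\wedge1)^\mu.\]
Let $B$ be any continuous martingale with $d\langle B\rangle=c_t\,dt$ and $\frac12\le c_t\le\frac32$. For $\varpi\in\{\vartheta,\vartheta^2\}$ and $\lambda\ge1$, It\^o's formula for $\varpi(t)e^{i\lambda B_t}$ gives
\[\E\sup_{t\in I_k}\Big|\int_{2^{-k-1}}^t\varpi(r)e^{i\lambda B_r}c_r\,dr\Big|\le C/\lambda.\]
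Also, on $I_k$ we have $G(B,t)^2\ge\frac16\vartheta^2-\frac13\vartheta^2\cos(2n_kB)\,c_t$. By Markov's inequality we can therefore choose the $n_k$ so large that, for every such $B$, the following event has probability at least $0.9$:
\begin{equation}\label{good}
\Big|\int_0^tG(B_r,r)c_r\,dr\Big|\le e(t)\ \text{ for all }t\le1,\qquad\int_{I_k}G(B_r,r)^2dr\ge10^{-3}8^{-k}\ \text{ for all }k.
\end{equation}

Take zero initial densities, $f_a=0$ and $f_b(s)=G(b,\tau)\1_{[b,b+1)}$. Define
\[w(s)=\int_b^{b+1}v_b,\qquad\gamma(s)=1\wedge\big((w(s)-e(\tau))^+\big)^\beta,\qquad c(s)=\operatorname{diag}\big(1-\gamma(s)G(b,\tau),\,1\big).\]
The matrix $c$ has the stated properties. Let $q_j^\pm$ be obtained by replacing $\gamma$ with $\gamma_j^\pm=(\gamma\pm1/j)^+\in[0,2]$.

For the microscopic models take $\dt=1/(8n^2)$. The bid moves up or down by one tick with probability $(1-\gamma_j^\pm G)/16$ each, and the ask with probability $1/16$ each. With probability $1/2$ there is a buy side event with $\omega_k=2G$ and $\pi_k$ uniform on $[b,b+1)$. Otherwise nothing happens.

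For any solution, \eqref{vol} gives
\[w(\eta(t))=\int_0^tG(B_r,r)\,dr=\int_0^tG(B_r,r)c_r\,dr+D(t),\qquad D(t)=\int_0^t\gamma_j^\pm(\eta(r))\,G(B_r,r)^2dr,\]
where $c_r=1-\gamma_j^\pm G$. On the event \eqref{good} we thus have $|w(\eta(t))-D(t)|\le e(t)$ for $t\le1$.

For the minus sign, this gives $\gamma_j^-\le(D^\beta-1/j)^+$. Hence $D\equiv0$ and $w(\eta(1))\le\epsilon$.

For the plus sign, we claim that $D(2^{-k})\ge4\epsilon2^{-\mu(k-1)}$ for all $k$. This holds for large $k$, because $D(2^{-k})\ge10^{-3}8^{-k}/j$ and $\mu>3$. Suppose that it holds for $k+1$. On $I_k$ we then have $w-e\ge D-2e\ge2\epsilon2^{-\mu k}$. Since $3+\mu\beta=\mu$, it follows that
\[D(2^{-k})\ge10^{-3}8^{-k}(\epsilon2^{-\mu k})^\beta=4\epsilon2^{-\mu(k-1)}.\]
The claim follows by downward induction. For $k=0$ it gives $w(\eta(1))\ge3\epsilon$, which proves \eqref{sep}.

\paragraph{Part ii).} We may assume that $\beta>1/2$. Take
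\[v_{b,0}(x)=\big((1-|x|)^+\big)^{\beta-1/2},\qquad v_{a,0}=0,\qquad f_b=f_a=0,\qquad c=0.\]
Direct integration gives $b^\beta/2\le\|v_{b,0}(\cdot-b)-v_{b,0}\|\le Cb^\beta$ for $0\le b\le1$. Let the ask be constant, and give the bid the Lipschitz drift $p_b(s)=1\wedge\|v_b-v_{b,0}\|$. Let $q_j^\pm$ have the bid drift $p_j^\pm=(p_b\pm1/j)^+$.

For the microscopic models take $\dt=n^{-2}$, and start from the cell averages of $v_{b,0}$. The bid rises by one tick with probability $p_j^\pm/n$, and otherwise nothing happens.

In any solution, $v_b(t)=v_{b,0}(\cdot-B(t))$. For the minus sign this forces $B\equiv0$. For the plus sign, $\dot B\ge B^\beta/2+1/j$ as long as $B\le1$, and so $B(1)\ge((1-\beta)/2)^{1/(1-\beta)}$. This proves \eqref{sep} with $w(s)=b$. \qed

\appendix
\section{Auxiliary results}

We use the notation of Step 1 in Section 5.1.

\begin{Lem}\label{heat}
Estimate \eqref{cz} holds. Moreover, $\psi=G_Iw$ is continuous, and $\nabla\psi$ is uniformly continuous in $x$, uniformly in $t$.
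\end{Lem}

\begin{proof}
By parabolic scaling we may take $I=[0,1]$. The heat kernel and its gradient lie in $L^{6/5}(I\times\R^2)$ and have Gaussian tails. H\"older's inequality on unit cylinders bounds $\psi$ and $\nabla\psi$. Continuity of translations in $L^{6/5}$ gives the continuity statements.

The parabolic Calder\'on--Zygmund inequality states that $\|D^2\phi\|_{L^6}\le C\|(\partial_t+\cA_*)\phi\|_{L^6}$ for $\phi\in W^{1,2}_6(I\times\R^2)$ vanishing at $t=1$; see \cite{Kr}. Applied to $\psi$ times a spatial cutoff, it gives $\|D^2\psi\|_I\le C\|w\|_I$.

Let $\mathsf M$ be the Hardy--Littlewood maximal operator in $x$. For $x\in B(x_0,1)$, Morrey's inequality with exponent $3$ controls the increments of $\nabla\psi$ with $|y|\le1$. Hence
\begin{equation}\label{morrey}
\cM\psi\le|D^2\psi|+C\big(\mathsf M(|D^2\psi|^3\1_{B(x_0,2)})\big)^{1/3}+2\|\nabla\psi\|_\infty.
\end{equation}
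Since $\mathsf M$ is bounded on $L^2$, this proves \eqref{cz}.
\end{proof}

The next lemma adapts the argument of \cite[Chapter 7]{SV}.

\begin{Lem}\label{kry}
Let $X$ be admissible, and let $I=[t_0,t_1]$ with $|I|\le T_0$. Then \eqref{K} holds. For $\psi\in\cW_I$, the process
\[\psi(t,X_t)-\int_{t_0}^t(\partial_t+\cA_r)\psi(r,X_r)\,dr\]
is a martingale on $I$. Both $w$ and $\psi$ may depend measurably on a $\cG_{t_0}$-measurable parameter.
\end{Lem}

\begin{proof}
Conditioning on $\cG_{t_0}$ preserves admissibility, so it suffices to treat plain expectations and deterministic functions. Let $\sigma_R=t_1\wedge\inf\{t\ge t_0:|X_t|\ge R\}$. Write $w_\varepsilon$ for the spatial convolution of $w$ with a centred Gaussian density of variance $\varepsilon$. Put
\[\Xi=\sup\Big\{\E\int_{t_0}^{\sigma_R}w_\varepsilon(r,X_r)\,dr:\ w\ge0,\ \|w\|_I\le1\Big\}.\]
For $|x|\le R$ we have $w_\varepsilon(r,x)\le C_{\varepsilon,R}\,w_{2\varepsilon}(r,0)$, so $\Xi$ is finite. By monotone convergence it suffices to take the supremum over bounded $w$.

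For such a $w$, let $\psi=G_Iw\ge0$, and let $\tilde w$ be the right side of \eqref{pert}. The function $\psi_\varepsilon=G_Iw_\varepsilon$ is smooth in $x$ and Lipschitz in $t$, and $|(\cA_r-\cA_*)\psi_\varepsilon|\le\tilde w_\varepsilon$. It\^o's formula, \eqref{cz} and \eqref{half} give
\[\E\int_{t_0}^{\sigma_R}w_\varepsilon(r,X_r)\,dr\le\|\psi\|_\infty+\E\int_{t_0}^{\sigma_R}\tilde w_\varepsilon(r,X_r)\,dr\le C_0|I|+\tfrac12\Xi.\]
So $\Xi\le2C_0|I|$. Letting $\varepsilon\to0$ and $R\to\infty$ proves \eqref{K} for continuous $w$ with compact support. The occupation measure therefore has a density in $L^{6/5}$. Approximation in $L^6$ and monotone convergence extend \eqref{K} to all Borel $w$.

Now let $\psi\in\cW_I$. By Lemma \ref{heat}, $\psi_\varepsilon\to\psi$ and $\nabla\psi_\varepsilon\to\nabla\psi$ uniformly. By \eqref{morrey}, $\cM(\psi-\psi_\varepsilon)\to0$ in $L^6_{\rm loc}$, and the same holds for $\partial_t(\psi-\psi_\varepsilon)$. Thanks to \eqref{K}, we can pass to the limit in Dynkin's formula for $\psi_\varepsilon$ stopped at $\sigma_R$. Finally we let $R\to\infty$, using that $\psi$ is bounded and that $\E\int_I|(\partial_t+\cA_r)\psi|(r,X_r)\,dr<\infty$.
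\end{proof}

\end{document}
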